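\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{Remark}{Remark}

\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\bj}{\boldsymbol{j}}
\newcommand{\bN}{\boldsymbol{N}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\bff}{\boldsymbol{f}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cs}{\mathbb{C}^{*}}
\newcommand{\pfirst}{\sideset{}{'}\prod}
\newcommand{\plast}{\sideset{}{''}\prod}

\title[An $A_n$ elliptic Bailey transformation by interpolation]{The $A_n$ Elliptic Bailey Transformation of\\ Bhatnagar and Schlosser by Interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
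\subjclass[2020]{33D67}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the $A_n$ ${}_{12}V_{11}$ transformation formula of Bhatnagar and Schlosser. Up to a common factor, its two sides are values of two symmetric theta functions of degree two. Such a function is determined by its values at certain points, and at each of these points both sums have a single term. No summation theorem is used. The two $A_n$ elliptic Jackson summations on which the earlier proof rests follow as special cases.
\end{abstract}

\maketitle

\section{Introduction}

Bailey~\cite{Bailey} obtained his ${}_{10}\phi_9$ transformation by applying Jackson's ${}_8\phi_7$ sum twice, once to expand the summand and once after interchanging the order of summation. This argument has shaped much of the later theory. Andrews~\cite{Andrews} organized it as the well-poised (WP) Bailey lemma, Spiridonov~\cite{Spiridonov} carried that lemma over to the elliptic series of Frenkel and Turaev~\cite{FT}, and Rosengren~\cite{R04} used double sums to find elliptic Bailey transformations on root systems. See~\cite{RW} for a survey.

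Bhatnagar and Schlosser~\cite{BS} developed elliptic WP Bailey lemmas on root systems. The principal new identity of their paper is an $A_n$ elliptic Bailey transformation between two series with different very-well-poised parts~\cite[Theorem~5.2]{BS}. The purpose of this paper is to prove that theorem, in its full generality, by a simpler method. It appears below as Theorem~\ref{th:main}.

The proof in~\cite{BS} builds a WP Bailey pair from Rosengren's $A_n$ elliptic Jackson sum~\cite{R04}, and a WP Bailey lemma from a second such sum, due to Rosengren and Schlosser~\cite{RS}. The first sum is itself proved by induction from a partial fraction identity, followed by analytic continuation. The second is deduced from the first by a multidimensional matrix inversion. As reported in~\cite{BS}, Rosengren found the transformation independently by the double sum method. We know of no other proof.

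Our proof needs none of these results. We write each side as a sum over the subsets of a set of $M$ variables, where $M$ is the total length of summation. Both sums turn out to be symmetric theta functions of degree two in each variable, so it is enough to compare them at $M+1$ points. We choose the points so that only one subset contributes. What remains is to check one cancellation of residues and to compare two products.

The tools are not new. Passing from sums over subsets to $A_n$ series by specializing the variables to geometric progressions is the method of Kajihara and Noumi~\cite{KN}; see also Rosengren~\cite{R11}. Proving identities between such sums by evaluating theta functions at special points is familiar from the Izergin--Korepin method, and is done, for example, by Rains~\cite{Rains} and by Motegi and Ohkawa~\cite{MO}. Interpolation of symmetric theta functions at points made of geometric progressions occurs in the work of Tarasov and Varchenko~\cite{TV} and of Ito and Noumi~\cite{IN}. Our contribution is the observation that the transformation of Bhatnagar and Schlosser is an interpolation formula of this kind, in degree two.

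Section~\ref{sec:notation} contains the notation and three elementary lemmas. Section~\ref{sec:idea} shows the idea in the smallest case, and Section~\ref{sec:main} gives the proof. In Section~\ref{sec:special} we recover the two Jackson summations. Section~\ref{sec:second} treats the other new transformation of~\cite{BS}, and Section~\ref{sec:summary} is a summary. The proof of Theorem~\ref{th:main} uses only Sections~\ref{sec:notation} and~\ref{sec:main}.

\section{Notation and three lemmas}\label{sec:notation}

Fix the nome $p$, with $0<|p|<1$, and the base $q$. We put
\[
\theta(x):=\prod_{j\ge0}(1-p^jx)(1-p^{j+1}/x),\qquad (x)_k:=\theta(x)\theta(xq)\cdots\theta(xq^{k-1}).
\]
Several arguments denote a product, and $a/bc$ means $a/(bc)$. The function $\theta$ is holomorphic on $\Cs$, its zeros are simple and form the set $p^{\Z}$, and
\begin{equation}\label{theta}
\theta(px)=\theta(1/x)=-\theta(x)/x,\qquad \theta(x/p)=-(x/p)\,\theta(x).
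\end{equation}
All parameters are taken to be generic. The identities then extend by continuity to all values for which their terms are defined, including $p=0$.

For $n$-tuples of non-negative integers we write $|\bk|=k_1+\dots+k_n$, and $0\le\bk\le\bN$ means that $0\le k_r\le N_r$ for all $r$. Our $A_n$ series contain the factor
\[
V_{\bk}(\be;\bx):=q^{\sum_r rk_r}\prod_{1\le r<s\le n}\frac{\theta(q^{k_r-k_s}x_r/x_s)}{\theta(x_r/x_s)}
\prod_{r,s=1}^n\frac{(e_sx_r/x_s)_{k_r}}{(qx_r/x_s)_{k_r}}.
\]
When $e_s=q^{-N_s}$ for all $s$, we denote it by $\Omega_{\bk}$.

For $\bz=(z_1,\dots,z_M)$ and a subset $I\subseteq\{1,\dots,M\}$ with $K$ elements, define
\[
w_I(\bz):=(-1)^Kq^{-\binom K2}\prod_{i\in I,\ j\notin I}\frac{\theta(z_i/qz_j)}{\theta(z_i/z_j)}.
\]
We need two properties of this weight. The first is visible from the numerator, and the second follows from~\eqref{theta}.
\begin{itemize}
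\item[(W1)] If $i\in I$, $j\notin I$ and $z_j=z_i/q$, then $w_I(\bz)=0$.
\item[(W2)] Replacing $z_i$ by $pz_i$ multiplies $w_I$ by $q^{M-K}$ if $i\in I$, and by $q^{-K}$ if $i\notin I$.
\end{itemize}

The first lemma turns sums over subsets into $A_n$ series. It is due to Kajihara and Noumi~\cite[Section~2]{KN}, and we include the proof.

\begin{Lemma}\label{lem:strings}
Let $M=|\bN|$, and let $\bz$ consist of the $n$ strings
\begin{equation}\label{strings}
x_r,\ x_rq,\ \dots,\ x_rq^{N_r-1}\qquad(r=1,\dots,n).
\end{equation}
Then $w_I(\bz)=0$ unless, for some $0\le\bk\le\bN$, the set $I$ selects the first $k_r$ entries of the $r$th string for every $r$. In that case $w_I(\bz)=\Omega_{\bk}$.
\end{Lemma}

\begin{proof}
The first statement is (W1). For the second, put $K=|\bk|$. The product over $j\notin I$ telescopes along each string, so
\[
w_I(\bz)=(-1)^Kq^{-\binom K2}\prod_{r,s=1}^n\frac{(q^{-N_s}x_r/x_s)_{k_r}}{(q^{-k_s}x_r/x_s)_{k_r}}.
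\]
We must therefore show that
\begin{equation}\label{vdm}
\prod_{r,s=1}^n\frac{(qx_r/x_s)_{k_r}}{(q^{-k_s}x_r/x_s)_{k_r}}
=(-1)^Kq^{\binom K2+\sum_r rk_r}\prod_{r<s}\frac{\theta(q^{k_r-k_s}x_r/x_s)}{\theta(x_r/x_s)}.
\end{equation}
By~\eqref{theta}, the factor with $r=s$ is $(-1)^{k_r}q^{k_r(k_r+1)/2}$. For $r<s$, write $u=x_r/x_s$, $k=k_r$ and $l=k_s$. The factors indexed by $(r,s)$ and $(s,r)$ together give
\[
\frac{(qu)_k\,(q/u)_l}{(q^{-l}u)_k\,(q^{-k}/u)_l}
=q^{(k+1)l}\frac{(qu)_k\,(q^{-l}u)_l}{(q^{-l}u)_k\,(q^{k-l+1}u)_l}
=q^{(k+1)l}\,\frac{\theta(q^{k-l}u)}{\theta(u)}.
\]
In the last step, the numerator and the denominator are both $(q^{-l}u)_{k+l+1}$ with one factor left out. Collecting the powers of $q$ gives~\eqref{vdm}.
\end{proof}

\begin{Lemma}\label{lem:diag}
Let $A_K$ and $B_K$ be meromorphic on $\Cs$, let $\gamma_K$ be constants, and put
\[
S(\bz)=\sum_{I\subseteq\{1,\dots,M\}}\gamma_{|I|}\,w_I(\bz)\prod_{i\in I}A_{|I|}(z_i)\prod_{j\notin I}B_{|I|}(z_j).
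\]
Then $S$ is symmetric. If $z_1\mapsto pz_1$ multiplies $S$ by a constant times a power of $z_1$, then $S$ has no pole along any of the hypersurfaces $z_i/z_j\in p^{\Z}$, $i\ne j$.
\end{Lemma}

\begin{proof}
Permuting the variables permutes the terms. Near a generic point of $z_i=z_j$, the function $(z_i-z_j)S$ is holomorphic and antisymmetric in $z_i$ and $z_j$, so it vanishes on $z_i=z_j$. Thus $S$ has no pole there. Quasi-periodicity carries this over to $z_i=p^kz_j$.
\end{proof}

The last lemma is a variant of the uniqueness statement in elliptic Lagrange interpolation~\cite{IN}. Here the two progressions run in opposite directions.

\begin{Lemma}\label{lem:interp}
Let $F$ be symmetric and holomorphic on $(\Cs)^M$, with
\begin{equation}\label{deg2}
F(pz_1,z_2,\dots,z_M)=tz_1^{-2}F(z_1,\dots,z_M).
\end{equation}
Suppose that $q^k\alpha/\beta\notin p^{\Z}$ and $q^k\alpha\beta/t\notin p^{\Z}$ for all integers $k$. If $F$ vanishes at the points
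\[
P_m=\big(\alpha,\alpha q,\dots,\alpha q^{M-m-1},\ \beta,\beta/q,\dots,\beta/q^{m-1}\big),\qquad m=0,1,\dots,M,
\]
then $F=0$.
\end{Lemma}

\begin{proof}
We use induction on $M$, the case $M=0$ being trivial. The function $F(\alpha,z_2,\dots,z_M)$ satisfies the hypotheses in $M-1$ variables with $(\alpha,\beta)$ replaced by $(\alpha q,\beta)$. By symmetry, so does $F(\beta,z_2,\dots,z_M)$ with $(\alpha,\beta/q)$. Hence both vanish identically. For fixed $z_2,\dots,z_M$, it follows that
\[
\phi(z)=F(z,z_2,\dots,z_M)/\theta(z/\alpha,z/\beta)
\]
is holomorphic on $\Cs$, and $\phi(pz)=(t/\alpha\beta)\phi(z)$. Its Laurent coefficients satisfy $(p^k-t/\alpha\beta)\phi_k=0$, so $\phi=0$.
\end{proof}

\section{The idea in the smallest case}\label{sec:idea}

Take $n=N_1=1$ in Theorem~\ref{th:main} below, and write $z=x_1$. The parameters then satisfy $bcdefg=a^3q^3$, and the left-hand side is, up to a simple factor,
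\[
\frac1{\theta(aqz)}\left(\theta(aqz/b,aqz/e,aqz/f)-\frac{\theta(b,e,f)}{\theta(aq/c,aq/d,aq/g)}\,\theta(cz,dz,gz)\right).
\]
The expression in brackets vanishes at $z=1/aq$. So this is a holomorphic theta function of degree two, and it is determined by its values at $z=1/g$ and $z=b/aq$. At each of these points one of the two terms is zero. The resulting two-point interpolation formula is the right-hand side of the transformation. In the next section we do the same with $M$ variables.

\section{The $A_n$ elliptic Bailey transformation}\label{sec:main}

Throughout this section,
\begin{equation}\label{params}
\lambda=qa^2/bcd,\qquad g=\lambda aq^{M+1}/ef,\qquad\text{so that}\qquad bcdefg=a^3q^{M+2}.
\end{equation}

\begin{Theorem}[Bhatnagar and Schlosser; an $A_n$ elliptic Bailey ${}_{10}\phi_9$ transformation]\label{th:main}
Let $N_1,\dots,N_n$ be non-negative integers, and write $M=|\bN|$ and $K=|\bk|$. Then
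\begin{align}
&\sum_{0\le\bk\le\bN}\Omega_{\bk}\,\frac{(b,e,f)_K}{(aq/c,aq/d,aq/g)_K}
\prod_{r=1}^n\frac{\theta(ax_rq^{k_r+K})\,(ax_r)_K\,(cx_r,dx_r,gx_r)_{k_r}}
{\theta(ax_r)\,(ax_rq^{1+N_r})_K\,(ax_rq/b,ax_rq/e,ax_rq/f)_{k_r}}\notag\\
&\quad=\frac{(\lambda q/e,\lambda q/f)_M}{(\lambda q,\lambda q/ef)_M}
\prod_{r=1}^n\frac{(ax_rq,ax_rq/ef)_{N_r}}{(ax_rq/e,ax_rq/f)_{N_r}}\notag\\
&\qquad\times\sum_{0\le\bk\le\bN}\Bigg(\Omega_{\bk}\,\frac{\theta(\lambda q^{2K})}{\theta(\lambda)}
\frac{(\lambda,\lambda c/a,\lambda d/a,e,f)_K}{(\lambda q^{M+1},aq/c,aq/d,\lambda q/e,\lambda q/f)_K}\notag\\
&\qquad\qquad\qquad\times\prod_{r=1}^n\frac{(gx_r)_{k_r}\,(\lambda b/ax_r)_K\,(ef/ax_r)_{K-k_r}}
{(ax_rq/b)_{k_r}\,(\lambda b/ax_r)_{K-k_r}\,(efq^{-N_r}/ax_r)_K}\Bigg).\label{main}
\end{align}
\end{Theorem}

\begin{Remark}
This is \cite[Theorem~5.2]{BS}, where $g$ and $aq/g=efq^{-M}/\lambda$ are written out. For $n=1$ it is the ${}_{12}V_{11}$ transformation of Frenkel and Turaev~\cite{FT}, and if also $p=0$ it is Bailey's formula~\cite{Bailey}.
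\end{Remark}

We deduce it from an identity in $M$ free variables. With sums over all $I\subseteq\{1,\dots,M\}$, and with $K=|I|$, define
\begin{align*}
L(\bz)&:=\sum_I w_I(\bz)\,\frac{(b,e,f)_K}{(aq/c,aq/d,aq/g)_K}
\prod_{i\in I}\frac{\theta(cz_i,dz_i,gz_i)}{\theta(az_iq^K)}
\prod_{j\notin I}\frac{\theta(aqz_j/b,aqz_j/e,aqz_j/f)}{\theta(az_jq^{K+1})},\\
R(\bz)&:=\prod_{i=1}^M\Big({-\frac{aqz_i}{ef}}\Big)\sum_I w_I(\bz)\,\rho_K
\prod_{i\in I}\theta\Big(gz_i,\frac{\lambda bq^{K-1}}{az_i}\Big)
\prod_{j\notin I}\theta\Big(\frac{aqz_j}{b},\frac{efq^{K-1}}{az_j}\Big),
\end{align*}
where
\[
\rho_K:=\frac{\theta(\lambda q^{2K})}{(\lambda q^K)_{M+1}}\,
\frac{(\lambda c/a,\lambda d/a,e,f)_K}{(aq/c,aq/d)_K}\,
\frac{(\lambda q^{K+1}/e,\lambda q^{K+1}/f)_{M-K}}{(\lambda q/ef)_M}.
\]

\begin{Theorem}[the transformation as a sum over subsets]\label{th:subset}
We have $L(\bz)=R(\bz)$.
\end{Theorem}

\begin{proof}
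We apply Lemma~\ref{lem:interp} to $L-R$, with
\[
\alpha=1/g,\qquad \beta=b/aq,\qquad t=aq^M/cdg=bef/a^2q^2.
\]
Since $\alpha/\beta=aq/bg$ and $\alpha\beta/t=1/\lambda q^M$, its conditions on $\alpha$ and $\beta$ hold for generic parameters.

\smallskip\noindent\emph{Step 1. Quasi-periodicity.}
By (W2) and~\eqref{theta}, replacing $z_i$ by $pz_i$ multiplies the term of $L$ indexed by $I$ by
\[
q^{M-K}\frac{aq^K}{cdgz_i^2}\quad(i\in I),\qquad\qquad q^{-K}\frac{befq^{K}}{a^2q^2z_i^2}\quad(i\notin I).
\]
The same two factors arise for $R$, because $z\,\theta(u/z)=-u\,\theta(z/u)$ and $\lambda b=qa^2/cd$. Both factors equal $tz_i^{-2}$. So $L$ and $R$ satisfy~\eqref{deg2}.

\smallskip\noindent\emph{Step 2. There are no poles.}
By Lemma~\ref{lem:diag}, $L$ and $R$ are symmetric and have no poles along $z_i/z_j\in p^{\Z}$. Hence $R$ is holomorphic. For $L$, by symmetry and Step~1, it remains to examine $z:=z_M$ at $z=1/aq^l$, where $1\le l\le M$.

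The terms that are singular there have simple poles. They come in pairs $I=J$ and $I=J\cup\{M\}$, where $J\subseteq\{1,\dots,M-1\}$ has $l-1$ elements. Let $J'$ be the complement of $J$ in $\{1,\dots,M-1\}$. The second term of a pair divided by the first is
\begin{align*}
&-q^{1-l}\,\frac{\theta(bq^{l-1},eq^{l-1},fq^{l-1})}{\theta(aqz/b,aqz/e,aqz/f)}\,
\frac{\theta(cz,dz,gz)}{\theta(aq^l/c,aq^l/d,aq^l/g)}\\
&\qquad\times\prod_{i\in J}\frac{\theta(z_i/z,\,az_iq^{l-1})}{\theta(z_i/qz,\,az_iq^{l})}
\prod_{j\in J'}\frac{\theta(z/qz_j,\,az_jq^{l})}{\theta(z/z_j,\,az_jq^{l+1})}.
\end{align*}
Put $z=1/aq^l$ and use $\theta(y)/\theta(1/y)=-y$. The two quotients in the first line multiply to $bcdefg/a^3q^3=q^{M-1}$. Each factor indexed by $J$ is $1$, and each of the $M-l$ factors indexed by $J'$ is $1/q$. The ratio is therefore
\[
-q^{1-l}\,q^{M-1}\,q^{l-M}=-1,
\]
and the residues cancel. Thus $L$ has no polar hypersurface, and so is holomorphic on $(\Cs)^M$.

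\smallskip\noindent\emph{Step 3. The values at $P_m$.}
The coordinates of $P_m$ are
\[
u_i=b/aq^i\quad(1\le i\le m),\qquad v_j=q^{j-1}/g\quad(1\le j\le M-m).
\]
Every term of $L$ and $R$ is regular at this point. In both sums, a variable selected by $I$ carries the factor $\theta(gz)$, and any other variable carries $\theta(aqz/b)$. So in a non-zero term $I$ selects $u_1$ (if $m>0$) and omits $v_1$ (if $m<M$). By (W1), it then selects every $u_i$ and omits every $v_j$. Each sum therefore reduces to this one term, which has $K=m$. The two terms share the factor
\[
C=w_I(P_m)\,\frac{(e,f)_m}{(aq/c,aq/d)_m}\prod_i\theta(gu_i)\prod_j\theta(aqv_j/b).
\]

In $L$ we have $\prod_i\theta(au_iq^m)=(b)_m$ and $(aq/g)_m\prod_j\theta(av_jq^{m+1})=(aq/g)_M$. Hence
\begin{equation}\label{Lval}
L(P_m)=C\,\frac{\prod_i\theta(cu_i,du_i)\,\prod_j\theta(aqv_j/e,aqv_j/f)}{\prod_{l=1}^M\theta(aq^l/g)}.
\end{equation}

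In $R$ we have
\[
\prod_i\theta\Big(\frac{\lambda bq^{m-1}}{au_i}\Big)\prod_j\theta\Big(\frac{efq^{m-1}}{av_j}\Big)
=(\lambda q^m)_m\,(\lambda q^{2m+1})_{M-m}=\frac{(\lambda q^m)_{M+1}}{\theta(\lambda q^{2m})},
\]
which cancels the first quotient in $\rho_m$. By~\eqref{params},
\begin{gather*}
(\lambda c/a,\lambda d/a)_m=\prod_i\theta(1/du_i,1/cu_i),\qquad
(\lambda q/ef)_M=\prod_{l=1}^M\theta(g/aq^l),\\
(\lambda q^{m+1}/e,\lambda q^{m+1}/f)_{M-m}=\prod_j\theta(f/aqv_j,e/aqv_j).
\end{gather*}
So $R(P_m)$ is the right-hand side of~\eqref{Lval} with the argument of every displayed theta function inverted, multiplied by $\prod_i(-aqu_i/ef)\prod_j(-aqv_j/ef)$. Using $\theta(1/y)=-\theta(y)/y$, we get
\[
R(P_m)=L(P_m)\,\prod_{i=1}^m\Big({-\frac{aq}{cdefu_i}}\Big)\prod_{j=1}^{M-m}\Big({-\frac1{aqv_j}}\Big)\prod_{l=1}^M\Big({-\frac{aq^l}{g}}\Big).
\]
Here $aq/cdefu_i=g/aq^{M+1-i}$ and $1/aqv_j=g/aq^j$. The exponents $M+1-i$ and $j$ together run once through $1,\dots,M$, so the three products cancel. Thus $R(P_m)=L(P_m)$ for $m=0,\dots,M$, and Lemma~\ref{lem:interp} gives $L=R$.
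\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $\bz$ consist of the strings~\eqref{strings}. We show that multiplying~\eqref{main} by
\[
\prod_{r=1}^n\frac{(ax_rq/b,ax_rq/e,ax_rq/f)_{N_r}}{(ax_rq)_{N_r}}
\]
turns it, term by term, into $L(\bz)=R(\bz)$. Lemma~\ref{lem:strings} accounts for $\Omega_{\bk}$. For the other factors, consider one string and drop the subscript $r$. Let $\prod'$ run over its first $k$ entries $z$, and $\prod''$ over the other $N-k$. For any $u$,
\begin{gather}
(ux)_k=\pfirst\theta(uz),\qquad \frac{(ux)_N}{(ux)_k}=\plast\theta(uz),\label{d1}\\
\frac{\theta(axq^{k+K})\,(ax)_K}{\theta(ax)\,(axq)_N\,(axq^{1+N})_K}
=\frac{\theta(axq^{k+K})}{(axq^K)_{N+1}}
=\pfirst\frac1{\theta(azq^K)}\ \plast\frac1{\theta(azq^{K+1})},\label{d2}\\
\frac{(u/x)_K}{(u/x)_{K-k}}=\pfirst\theta(uq^{K-1}/z),\label{d3}\\
\frac{(qx/u)_N\,(u/x)_{K-k}}{(uq^{-N}/x)_K}
=\frac{(qx/u)_N\,(uq^{K-N}/x)_{N-k}}{(uq^{-N}/x)_N}
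=\pfirst\Big({-\frac{qz}u}\Big)\plast\Big({-\frac{qz}u}\Big)\theta\Big(\frac{uq^{K-1}}z\Big).\label{d4}
\end{gather}
These follow from $(y)_{i+j}=(y)_i(yq^i)_j$ and, in the last step, from~\eqref{theta}.

By~\eqref{d1} and~\eqref{d2}, the left-hand side becomes $L(\bz)$. On the right-hand side, use~\eqref{d1}, then~\eqref{d3} with $u=\lambda b/a$, and~\eqref{d4} with $u=ef/a$. The factors that do not involve the $x_r$ combine to $\rho_K$, since $\theta(\lambda)(\lambda q)_M(\lambda q^{M+1})_K=(\lambda)_K(\lambda q^K)_{M+1}$. This gives $R(\bz)$.
\end{proof}

\begin{Remark}
Step~3 shows that the part of $R$ with $|I|=m$ vanishes at every $P_l$ with $l\ne m$. So the right-hand side of~\eqref{main}, grouped according to $|\bk|$, is the Lagrange expansion of the left-hand side. Its unusual very-well-poised part $\theta(\lambda q^{2|\bk|})$ comes from normalizing the Lagrange basis.
\end{Remark}

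\section{Special cases: two $A_n$ elliptic Jackson summations}\label{sec:special}

Take $c=aq/b$ in~\eqref{main}. Then $\lambda d/a=1$, so the sum on the right equals $1$, and $b$ and $c$ cancel from the sum on the left. The result is Rosengren's $A_n$ elliptic Jackson sum~\cite[Corollary~5.3]{R04}, in the form \cite[equation~(4.2)]{BS} with $(b,c)$ replaced by $(e,f)$. Its $p=0$ case is due to Milne~\cite{Milne}.

Take instead $b=1$. Now the sum on the left equals $1$, and on the right $(\lambda c/a,\lambda d/a)_K$ cancels $(aq/d,aq/c)_K$. The result is the sum of Rosengren and Schlosser~\cite{RS}, in the form \cite[equation~(5.1)]{BS} with $(a,b,c,d)$ replaced by $(\lambda,e,f,\lambda/a)$. Its $p=0$ case is due to Schlosser~\cite{Schlosser}.

These are the only summations used in~\cite{BS} to prove the five WP Bailey lemmas for the matrices $\mathbf B^{(1)}$, $\mathbf B^{(2)}$ and $\mathbf B^{(3)}$ of that paper.

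\section{The second transformation, with extra parameters}\label{sec:second}

The other new transformation of~\cite{BS} rests on the case $n=1$ of~\eqref{main} and on a summation of Rosengren~\cite[Theorem~5.1]{R04}. That summation is the degree one case of our argument. With $E=e_1\cdots e_n$, put
\[
W_{\bk}(\be;\bx;h):=q^{-|\bk|}\,V_{\bk}(\be;\bx)\prod_{r=1}^n\frac{(hx_r/E)_{k_r}\,(hx_r)_{|\bk|}}{(hx_r)_{k_r}\,(hx_r/e_r)_{|\bk|}}.
\]

\begin{Lemma}[Rosengren]\label{lem:fund}
For every $K\ge0$ we have $\sum_{|\bk|=K}W_{\bk}(\be;\bx;h)=(E)_K/(q)_K$.
\end{Lemma}

\begin{proof}
First let $e_r=q^{-N_r}$ and $M=|\bN|$. If $K>M$, both sides vanish. Otherwise consider
\[
\prod_{i=1}^M\frac1{\theta(hq^Kz_i)}\sum_{|I|=K}w_I(\bz)\prod_{i\in I}\theta(hq^Mz_i)\prod_{j\notin I}\theta(hz_j).
\]
By (W2), this is $p$-periodic in each variable. By Lemma~\ref{lem:diag}, it has at most one simple pole modulo $p^{\Z}$ in each variable. An elliptic function with this property is constant. At the strings~\eqref{strings} its value is $q^K\sum_{|\bk|=K}W_{\bk}$, by Lemma~\ref{lem:strings}. We may compute the constant from a single string of length $M$, and this gives $q^K(q^{-M})_K/(q)_K$, as required.

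In general, by~\eqref{theta}, replacing $e_s$ by $pe_s$ multiplies both sides of the lemma by $(-E)^{-K}q^{-\binom K2}$. A quasi-periodic meromorphic function on $\Cs$ with infinitely many zeros modulo $p^{\Z}$ vanishes identically. Apply this to the difference of the two sides, in $e_1,\dots,e_n$ in turn.
\end{proof}

\begin{Theorem}[{\cite[Theorem~11.6]{BS}}; an $A_n\to A_m$ elliptic Bailey transformation]\label{th:second}
Let $\lambda=qa^2/bcd$, $E=e_1\cdots e_n$, $F=f_1\cdots f_m$ and $G=\lambda aq^{N+1}/EF$. Then
\begin{align*}
&\sum_{|\bk|\le N}W_{\bk}(\be;\bx;h)\,\frac{\theta(aq^{2|\bk|})}{\theta(a)}\,
\frac{(a,b,c,d,F,G,q^{-N})_{|\bk|}\;q^{|\bk|}}{(aq/b,aq/c,aq/d,aq/E,aq/F,aq/G,aq^{N+1})_{|\bk|}}\\
&\quad=\frac{(aq,aq/EF,\lambda q/E,\lambda q/F)_N}{(aq/E,aq/F,\lambda q,\lambda q/EF)_N}\\
&\qquad\times\sum_{|\bj|\le N}W_{\bj}(\bff;\by;h')\,\frac{\theta(\lambda q^{2|\bj|})}{\theta(\lambda)}\,
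\frac{(\lambda,\lambda b/a,\lambda c/a,\lambda d/a,E,G,q^{-N})_{|\bj|}\;q^{|\bj|}}
{(aq/b,aq/c,aq/d,\lambda q/E,\lambda q/F,\lambda q/G,\lambda q^{N+1})_{|\bj|}},
\end{align*}
where $\bk$ is an $n$-tuple and $\bj$ is an $m$-tuple of non-negative integers.
\end{Theorem}

\begin{proof}
As in~\cite{BS}, sum over fixed $|\bk|$ and fixed $|\bj|$ by Lemma~\ref{lem:fund}. What remains is~\eqref{main} with $n=1$, $x_1=1$, $N_1=N$ and $(e,f)=(E,F)$.
\end{proof}

\section{Summary}\label{sec:summary}

\begin{enumerate}
\item Theorem~\ref{th:main} follows from~\eqref{theta} and the three lemmas of Section~\ref{sec:notation}. The proof uses no summation theorem, no matrix inversion and no interchange of sums. It does not even use the addition formula for theta functions.
\item The two $A_n$ elliptic Jackson summations needed for the earlier proof are now corollaries.
\item The same argument in degree one gives Lemma~\ref{lem:fund}, and with it the second transformation of Bhatnagar and Schlosser.
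\item The three WP Bailey lemmas of~\cite{BS} that involve $C_n$ or $D_n$ series play no part in either transformation, and we have not treated them.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{Andrews} G.~E. Andrews, Bailey's transform, lemma, chains and tree, in \emph{Special Functions 2000: Current Perspective and Future Directions}, Kluwer, Dordrecht, 2001, 1--22.

\bibitem{Bailey} W.~N. Bailey, An identity involving Heine's basic hypergeometric series, \emph{J. London Math. Soc.} \textbf{4} (1929), 254--257.

\bibitem{BS} G.~Bhatnagar and M.~J. Schlosser, Elliptic well-poised Bailey transforms and lemmas on root systems, \emph{SIGMA} \textbf{14} (2018), 025, arXiv:1704.00020.

\bibitem{FT} I.~B. Frenkel and V.~G. Turaev, Elliptic solutions of the Yang--Baxter equation and modular hypergeometric functions, in \emph{The Arnold--Gelfand Mathematical Seminars}, Birkh\"auser, Boston, 1997, 171--204.

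\bibitem{IN} M.~Ito and M.~Noumi, Connection formula for the Jackson integral of type $A_n$ and elliptic Lagrange interpolation, \emph{SIGMA} \textbf{14} (2018), 077, arXiv:1801.07041.

\bibitem{KN} Y.~Kajihara and M.~Noumi, Multiple elliptic hypergeometric series. An approach from the Cauchy determinant, \emph{Indag. Math. (N.S.)} \textbf{14} (2003), 395--421, arXiv:math/0306219.

\bibitem{Milne} S.~C. Milne, Multiple $q$-series and $U(n)$ generalizations of Ramanujan's ${}_1\Psi_1$ sum, in \emph{Ramanujan Revisited}, Academic Press, Boston, 1988, 473--524.

\bibitem{MO} K.~Motegi and R.~Ohkawa, Algebraic formulas and geometric derivation of source identities, arXiv:2404.08141.

\bibitem{Rains} E.~M. Rains, Transformations of elliptic hypergeometric integrals, \emph{Ann. of Math.} \textbf{171} (2010), 169--243.

\bibitem{R04} H.~Rosengren, Elliptic hypergeometric series on root systems, \emph{Adv. Math.} \textbf{181} (2004), 417--447, arXiv:math/0207046.

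\bibitem{R11} H.~Rosengren, Felder's elliptic quantum group and elliptic hypergeometric series on the root system $A_n$, \emph{Int. Math. Res. Not.} (2011), 2861--2920, arXiv:1003.3730.

\bibitem{RS} H.~Rosengren and M.~J. Schlosser, Multidimensional matrix inversions and elliptic hypergeometric series on root systems, \emph{SIGMA} \textbf{16} (2020), 088, arXiv:2005.02203.

\bibitem{RW} H.~Rosengren and S.~O. Warnaar, Elliptic hypergeometric functions associated with root systems, arXiv:1704.08406.

\bibitem{Schlosser} M.~Schlosser, A new multivariable ${}_6\psi_6$ summation formula, \emph{Ramanujan J.} \textbf{17} (2008), 305--319, arXiv:math/0607122.

\bibitem{Spiridonov} V.~P. Spiridonov, An elliptic incarnation of the Bailey chain, \emph{Int. Math. Res. Not.} (2002), 1945--1977.

\bibitem{TV} V.~Tarasov and A.~Varchenko, Geometry of $q$-hypergeometric functions, quantum affine algebras and elliptic quantum groups, \emph{Ast\'erisque} \textbf{246} (1997).

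\end{thebibliography}

\end{document}
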